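\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{On the real roots of the growth polynomials of braid monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The growth series of an Artin--Tits monoid of spherical type is the inverse of a polynomial. Saito conjectured in 2009 that, for an irreducible type of rank $n$, this polynomial has $n$ simple roots in $(0,1]$. We show that it has exactly $n$ roots in this interval, all of them simple, for all but finitely many types. For the braid monoid $A_n$, and in type $B_n$, we obtain at least $n$ distinct roots for every $n$. We also describe the distribution of these roots in terms of the leading zeros of the partial theta function.
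\end{abstract}

\section{Introduction}

Let $X$ be an irreducible Coxeter graph of spherical type with $n$ vertices, and consider its Artin--Tits monoid. The main example is the monoid of positive braids on $n+1$ strands,
$$
A_n=\left\langle a_1,\ldots,a_n \;\middle|\; a_ia_j=a_ja_i \ \ (|i-j|>1),\quad a_ia_{i+1}a_i=a_{i+1}a_ia_{i+1}\right\rangle .
$$
The generating series for the number of elements of each length is $1/H_X(t)$, where
$$
H_X(t)=\sum_{J}(-1)^{|J|}\,t^{|\Delta_J|}.
$$
Here $J$ runs over the sets of generators, and $|\Delta_J|$ is the length of their least common multiple (see \cite{AN,Sai}). The smallest positive root of $H_X$ is the inverse of the growth rate $\lambda_X$ of the monoid.

This root is well understood. It is simple, and all other roots have bigger modulus \cite{AGJM}. Flores and Gonz\'alez-Meneses \cite{FG1} described the automaton of lexicographic representatives in $A_n$, whose Perron--Frobenius eigenvalue is $\lambda_{A_n}$. They used it in \cite{FG2} to prove that $\lambda_{A_n}$ tends to $q_\infty=3.233636\ldots$, a constant from the theory of the partial theta function
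$$
S(x)=\sum_{k\geq 0}t^{k(k-1)/2}x^k .
$$

The inverses of the other roots of $H_{A_n}$ are also eigenvalues of that automaton, but Perron--Frobenius theory does not locate them. On the basis of computations, Saito \cite{Sai} conjectured that $H_X$ has $n$ simple roots in the interval $(0,1]$. For instance, $H_{A_3}=1-3t+t^2+2t^3-t^6$ vanishes at $0.479\ldots$, $0.796\ldots$ and $1$. Ishibe and Saito \cite{IS} proved the analogous statement for dual Artin monoids, where the polynomial has degree $n$ and is related to Jacobi polynomials. In the classical case the degree is quadratic in $n$, and as far as we know the conjecture has remained open for each of the families $A_n$, $B_n$ and $D_n$. Our main result is the following.

\medskip\noindent
Theorem \ref{T:main}. {\it For all but finitely many irreducible Coxeter graphs $X$ of spherical type, $H_X$ has exactly $n$ roots in $(0,1]$, where $n$ is the rank of $X$, and all of them are simple.}
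\medskip

The proof does not give an explicit bound for the rank of the possible exceptions, so it does not settle the conjecture in every rank. In two of the three families, however, the existence of the roots needs no restriction.

\medskip\noindent
Theorem \ref{T:existence}. {\it For every $n\geq 2$, each of $H_{A_n}$ and $H_{B_n}$ has at least $n$ distinct roots in $(0,1]$.}
\medskip

The limit found in \cite{FG2} turns out to be the edge of a distribution of roots. Put $t_*=1/q_\infty$. We will show that for $t_*<t<1$ the zeros of $S$ of smallest modulus form a simple conjugate pair, whose argument $\theta(t)$ decreases from $\pi$ to $0$.

\medskip\noindent
Corollary \ref{C:distribution}. {\it Let $X_n$ be $A_n$, $B_n$ or $D_n$. For fixed $t\in(t_*,1)$, the number of roots of $H_{X_n}$ in $(0,t]$ is $n\,(1-\theta(t)/\pi)+O(1)$. For fixed $k$, the $k$-th smallest positive root is $t_*\left(1+k^2\pi^2/n^2+O(n^{-3})\right)$. In particular,
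$$
\lambda_{X_n}=q_\infty\left(1-\frac{\pi^2}{n^2}+O(n^{-3})\right).
$$}

The central idea is that the polynomials $H_{A_n}$ behave like a Sturm sequence, although their recurrence involves all the previous terms. To see this, we smooth the sequence with the Gaussian kernel that defines the recurrence. The recurrence then forces so many zeros to the left that Descartes' rule of signs leaves room for only two to the right. Counting sign changes is a classical way to control oscillation; compare \cite{Kar} and, for delay equations, \cite{MS}. The way we treat Gaussians of two different widths is borrowed from \cite{KMV}.

The paper is organized as follows. In Section \ref{S:polynomials} we write the three families in terms of $S$. Section \ref{S:signs} contains the oscillation argument and the proof of Theorem \ref{T:existence}. In Section \ref{S:theta} we combine that argument with a product formula of Andrews and Warnaar to study the zeros of $S$. Finally, in Section \ref{S:asymptotic} we show that in large rank all roots are crossed in the same direction, which gives their exact number.

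\section{The polynomials}\label{S:polynomials}

Unless otherwise stated, $0<t<1$. We write $G(z)=t^{z(z-1)/2}$, so that $S(x)=\sum_{k\geq0}G(k)x^k$, and we put
$$
f_A=1,\qquad f_B=\sum_{k\geq 0}t^{k^2}x^k,\qquad f_D=1+\sum_{k\geq 0}t^{k(k-1)}x^k .
$$
Let $e_n^A$, $e_n^B$ and $e_n^D$ be the coefficients of $x^n$ in $f_A/S$, $f_B/S$ and $f_D/S$. The following is a known computation (compare \cite{FG2,Sai}).

\begin{lemma}\label{L:series}
One has $(-1)^ne^A_n=H_{A_{n-1}}$, $(-1)^ne^B_n=H_{B_n}$ and $(-1)^ne^D_n=H_{D_n}$.
\end{lemma}

\begin{proof}
The length of $\Delta$ is $k(k-1)/2$, $k^2$ and $k(k-1)$ in types $A_{k-1}$, $B_k$ and $D_k$. Put $\alpha_n=(-1)^ne_n^A$. A set of generators of $A_{n-1}$ corresponds to a composition of $n$, so expanding $1/S=\sum_j(1-S)^j$ gives $\alpha_n=H_{A_{n-1}}$.

In type $B_n$, sorting the sets $J$ by the size $k\geq0$ of the component containing the special vertex gives $\sum_k(-1)^kt^{k^2}\alpha_{n-k}$. In type $D_n$, the sets which miss at least one of the two ends of the fork contribute $2\alpha_n-\alpha_{n-1}$, and the others contribute $\sum_{k\geq2}(-1)^kt^{k(k-1)}\alpha_{n-k}$.
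\end{proof}

At $t=0$, all three coefficients equal $(-1)^n$ for $n\geq1$. At $t=1$ we have $S=1/(1-x)$ and $\partial_tS=x^2/(1-x)^3$. Hence, for $n\geq2$, all three vanish at $t=1$, with derivatives
\begin{equation}\label{E:atone}
(e^A_n)'(1)=-1,\qquad (e^B_n)'(1)=n,\qquad (e_n^D)'(1)=n-2.
\end{equation}
Also $e_0^A=e_0^B=1$, $e_1^A=-1$, $e_1^B=t-1$ and $e_2^A=1-t$.

We will often use the decomposition
\begin{equation}\label{E:renewal}
(1-x)S(x)=1-F(x),\qquad F(x)=\sum_{k\geq1}\bigl(G(k-1)-G(k)\bigr)x^k .
\end{equation}
The coefficients of $F$ are positive for $k\geq2$, the first one is zero, and they add up to $1$. Hence $1/(1-F)$ has nonnegative coefficients, and all zeros of $S$ satisfy $|x|>1$. Writing $\nabla=x\,\partial/\partial x$, we also have
\begin{equation}\label{E:heat}
2t\,\partial_tS=\nabla^2S-\nabla S .
\end{equation}
We need the following known facts, where $t_*=1/q_\infty=0.309249\ldots$

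\begin{theorem}[\cite{KLV,Kos,KS,Sok}]\label{T:known}
For $0<t\leq t_*$ all zeros of $S$ are real and negative. If $-\xi(t)$ is the one of smallest modulus, then $\xi$ is increasing on $(0,t_*]$ and $\xi(t_*)=2.3203\ldots$ For $t=t_*$ this zero has multiplicity exactly two.
\end{theorem}

Finally, we recall \emph{Descartes' rule} for Laplace integrals \cite{Kar}. If a nonzero real measure $\mu$ on $\mathbb R$ has $V$ sign changes, and $\int e^{zy}d\mu(y)$ converges absolutely for all $z$, then this function has at most $V$ real zeros, counted with multiplicity. The same bound holds for the convolution of $\mu$ with a Gaussian, which is a positive multiple of such an integral.

\section{Description of the sign changes}\label{S:signs}

Fix $t$. Given a real sequence $(e_n)_{n\geq0}$, let $V_n$ be the number of sign changes in $e_0,\ldots,e_n$, ignoring zeros. We consider two cases.
\begin{itemize}
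\item[(I)] $(e_n)$ is the sequence of coefficients of $(\alpha+\beta x)/S$, for real $(\alpha,\beta)\neq(0,0)$. We put $\Phi_n(z)=\sum_{a\leq n}e_aG(z-a)$, and we let $n_0$ be the first index $\geq2$ with $e_{n_0}\neq0$.
\item[(II)] $e_n=e_n^B$. We put $\Phi_n(z)=\sum_{a\leq n}e_aG(z-a)-t^{z^2}$ and $n_0=0$.
\end{itemize}
In both cases the recurrence defining the sequence says that $\Phi_n(n)=0$ for $n\geq n_0$. In case (I), if $e_2=0$ then $e_1=-te_0$ and $e_3=(t^2-t^3)e_0\neq0$. So $n_0\leq3$, and $V_{n_0}$ is $1$ or $2$. We call $m\geq n_0$ a \emph{turning index} if $e_m\neq0$ and $e_me_{m+1}\leq0$.

\begin{proposition}\label{P:oscillation}
\begin{enumerate}
\item If $m$ is a turning index, then $e_m\,(e_{m+1}+\cdots+e_{m+j})<0$ for every $j\geq2$.
\item If $n>n_0$ and $e_n=0$, then $e_{n-1}e_{n+1}<0$.
\item In case {\rm(I)}, for $n\geq n_0$, the function $\Phi_n$ has at least $V_n-2$ distinct zeros in $(-\infty,n-1)$.
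\end{enumerate}
\end{proposition}

\begin{proof}
Let $n\geq n_0$ with $e_n\neq0$. Let $m_1<\cdots<m_k$ be the turning indices smaller than $n$, and assume by induction that the first statement holds for them. Taking $j=2$, we see that a zero term among $e_{n_0},\ldots,e_n$ has neighbours of opposite signs. Hence the signs of the $e_{m_i}$ alternate, starting with that of $e_{n_0}$, and $V_n=V_{n_0}+k$.

Since $\Phi_{m_i}(m_i)=0$, we have
$$
\Phi_n(m_i)=\sum_{j=1}^{n-m_i}e_{m_i+j}\,G(-j).
$$
The weights $G(-j)$ are positive and decreasing. The partial sums of the $e_{m_i+j}$ are zero or have the sign of $-e_{m_i}$, and the last one is not zero. By Abel summation, $\Phi_n(m_i)$ has the sign of $-e_{m_i}$. So $\Phi_n$ has a zero between $m_i$ and $m_{i+1}$ for each $i<k$.

Consider case (I). If $V_{n_0}=2$, then $e_0$ and $e_{n_0}$ have the same sign, which is the sign of $\Phi_n$ near $-\infty$. For $k\geq1$ this gives one more zero, to the left of $m_1$. Whatever the value of $V_{n_0}$, we have found at least $V_n-2$ zeros in $(-\infty,n-1)$. By Descartes' rule there are at most $V_n$ zeros in total.

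Consider case (II). If $k\geq1$ then $m_1=0$, and $\Phi_n$ is positive near $-\infty$. So we have found $k=V_n$ zeros in $(-\infty,n-1)$. On the other hand,
$$
G(z-a)=c\int t^{(z-y)^2}\,t^{(y-a-1/2)^2}\,dy
$$
for a constant $c>0$. Hence $\Phi_n$ is the convolution of $t^{z^2}$ with the measure $c\,\Psi(y)\,dy-\delta_0$, where $\Psi(y)=\sum_{a\leq n}e_at^{(y-a-1/2)^2}$. The function $\Psi$ has at most $V_n$ zeros, so this measure has at most $V_n+2$ sign changes. Thus $\Phi_n$ has at most $V_n+2$ zeros in total.

In both cases we conclude that $\Phi_n$ has at most two zeros in $[n,\infty)$, counted with multiplicity.

Now suppose that $n$ is a turning index, say with $e_n>0$. Then $\Phi_n(n)=0$, $\Phi_n(n+1)=-e_{n+1}\geq0$, and $\Phi_n$ is positive near $+\infty$. As there is room for only one more zero, $\Phi_n>0$ on $(n+1,\infty)$. The equalities $\Phi_{n+j}(n+j)=0$ say that
$$
S(x)\sum_{j\geq1}e_{n+j}x^j=-\sum_{j\geq1}\Phi_n(n+j)x^j .
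$$
Dividing by $(1-x)S(x)=1-F(x)$ we get
$$
\sum_{j\geq1}(e_{n+1}+\cdots+e_{n+j})\,x^j=-\frac{1}{1-F(x)}\sum_{j\geq1}\Phi_n(n+j)x^j .
$$
The series $1/(1-F)$ has constant term $1$ and nonnegative coefficients. Hence $e_{n+1}+\cdots+e_{n+j}\leq-\Phi_n(n+j)<0$ for $j\geq2$. This completes the induction.

The second statement follows from the first one. The third has been shown when $e_n\neq0$, and if $e_n=0$ then $\Phi_n=\Phi_{n-1}$ and $V_n=V_{n-1}$.
\end{proof}

\begin{theorem}\label{T:existence}
For every $n\geq2$, each of $H_{A_n}$ and $H_{B_n}$ has at least $n$ distinct roots in $(0,1]$.
\end{theorem}

\begin{proof}
Take $e=e^A$ or $e=e^B$, let $m\geq2$, and regard $V_m$ as a function of $t\in(0,1)$. The terms $e_0,\ldots,e_{n_0}$ never vanish. By the second statement of Proposition \ref{P:oscillation}, $V_m$ is locally constant away from the roots of $e_m$. Across such a root it changes by at most one.

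For small $t$ we have $V_m=m$. For $t$ close to $1$, by \eqref{E:atone}, the signs are $+,-,+,\ldots,+$ in type $A$ and $+,-,-,\ldots,-$ in type $B$. So $e^A_m$ has at least $m-2$ roots in $(0,1)$, and $e_m^B$ has at least $m-1$. Both also vanish at $t=1$, and Lemma \ref{L:series} gives the result.
\end{proof}

When $t$ approaches $1$ we will need a continuous version of this argument. Put $g(z)=e^{-z^2/2}$.

\begin{lemma}\label{L:continuous}
Let $\gamma=-zg$ or $\gamma=g-g^2$, and let $a$ be a continuous solution of
$$
\gamma(\tau)+\int_0^\tau a(y)g(\tau-y)\,dy=0\qquad(\tau\geq0).
$$
Then all zeros of $a$ in $(0,\infty)$ are simple. In the first case $a(0)=1$, and in the second case $a(0)=0$ and $a'(0)=-1$.
\end{lemma}

\begin{proof}
Differentiating gives a Volterra equation of the second kind with entire data. So $a$ is entire, and it has the stated values at $0$. Put $\Phi_\tau(z)=\gamma(z)+\int_0^\tau a(y)g(z-y)\,dy$. Then
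\begin{equation}\label{E:future}
\Phi_\tau(z)=-\int_\tau^za(y)g(z-y)\,dy\qquad(z\geq0).
\end{equation}
Let $U$ be the renewal measure of the probability density $ug(u)$ on $[0,\infty)$. It is positive, it has an atom at $0$, and $\int_{[0,v]}g(v-y)\,dU(y)=1$ for all $v\geq0$. Convolving \eqref{E:future} with $U$ we obtain
$$
\int_\tau^{\tau+v}a(y)\,dy=-\int_{[0,v]}\Phi_\tau(\tau+v-y)\,dU(y).
$$
Say that $\tau$ is \emph{good} if $\Phi_\tau$ has no zeros in $(\tau,\infty)$. In that case all these integrals have the same sign, which is the sign of $a$ just after $\tau$. Integrating by parts, we see that $\Phi_\sigma(\tau)=\int_\tau^\sigma a(y)g(y-\tau)\,dy$ also has that sign, for every $\sigma>\tau$.

Let $\sigma>0$ be a zero of $a$. Assume by induction that the previous zeros $\tau_1<\cdots<\tau_k$ in $(0,\sigma)$ are simple and good.

In the first case the signs of $\Phi_\sigma$ at $-\infty,\tau_1,\ldots,\tau_k$ alternate, giving $k$ zeros smaller than $\sigma$. The second derivative of $\Phi_\sigma/g$ is $\int_0^\sigma y^2a(y)g(y)e^{zy}dy$, which has at most $k$ zeros. So $\Phi_\sigma$ has at most $k+2$.

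In the second case $0$ is also good, since $\Phi_0=g-g^2$. The signs at $-\infty,0,\tau_1,\ldots,\tau_k$ alternate, giving $k+1$ zeros smaller than $\sigma$. The measure $\delta_0+a(y)1_{[0,\sigma]}\,dy$ has $k+1$ sign changes. As in case (II) above, it follows that $\Phi_\sigma$ has at most $k+3$ zeros.

So $\Phi_\sigma$ has at most two zeros in $[\sigma,\infty)$. By \eqref{E:future}, its order at $\sigma$ exceeds that of $a$ by one. Hence $\sigma$ is simple and good.
\end{proof}

\section{Zeros of the partial theta function}\label{S:theta}

We use the notation $(a;t)_k=\prod_{0\leq i<k}(1-at^i)$. Jacobi's triple product identity reads
$$
\Theta(x):=\sum_{k\in\mathbb Z}G(k)x^k=(t;t)_\infty(-x;t)_\infty(-t/x;t)_\infty .
$$
Separating the terms with $k<0$, we get
\begin{equation}\label{E:split}
S(x)=\Theta(x)-\frac tx\,S(t^2/x).
\end{equation}
We also need the formula of Andrews and Warnaar \cite{AW}:
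\begin{equation}\label{E:AW}
S(u)S(v)=(t;t)_\infty(-u;t)_\infty(-v;t)_\infty\sum_{k\geq0}\frac{(uvt^{k-1};t)_k\;t^k}{(t;t)_k(-u;t)_k(-v;t)_k}.
\end{equation}

\begin{proposition}\label{P:moduli}
For every $t\in(0,1)$, the nonreal zeros of $S$ are simple, and two distinct zeros of the same modulus are conjugate.
\end{proposition}

\begin{proof}
Fix $\rho>1$, and put $x=\rho e^{i\varphi}$ and $u=t^2/x$. Then $|u|<1$, so $S(u)\neq0$. By \eqref{E:split}, $x$ is a zero of $S$ if and only if $R(x)=1$, where $R(x)=x\Theta(x)/(tS(u))$. Applying \eqref{E:AW} with $v=\bar u$ gives
$$
|R(x)|^2=c\;|(-x;t)_\infty|^2\,|1+t/x|^2\left(\sum_{k\geq0}\frac{c_k}{|(-u;t)_k|^2}\right)^{-1},
$$
where $c$ and the $c_k$ are positive and do not depend on $\varphi$. For every $r>0$, the function $|1+re^{\pm i\varphi}|^2$ has negative derivative on $(0,\pi)$. Hence so does $\log|R|$. Therefore $R=1$ has at most one solution with $0\leq\varphi\leq\pi$, and $R'\neq0$ when $0<\varphi<\pi$.
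\end{proof}

A zero of smallest modulus will be called a \emph{leading zero}. The next lemma is where the results of Section \ref{S:signs} come in.

\begin{lemma}\label{L:triple}
If a leading zero $x_0$ is not real, then $\nabla^2S(x_0)/\nabla S(x_0)$ is not real.
\end{lemma}

\begin{proof}
Write $x_0=\rho e^{i\theta}$, and suppose that the quotient is real. Then there is $\zeta\neq0$ such that
$$
P(z)=\re\bigl(\zeta S(t^zx_0)\bigr)=\sum_{k\geq0}\re(\zeta x_0^k)\,G(k)\,t^{kz}
$$
has a zero of order $\mu\geq3$ at $z=0$. Notice that $P$ is not identically zero.

By Proposition \ref{P:moduli}, the coefficients $e_n$ of $(\alpha+\beta x)/S$ satisfy $\rho^ne_n=\re(\zeta'e^{-in\theta})+o(1)$, where $\zeta'=-2(\alpha+\beta x_0)/\nabla S(x_0)$. Choose real $\alpha,\beta$ so that $\zeta'=\zeta$, and let $n$ tend to infinity along a sequence with $e^{in\theta}\to1$. Then
$$
P_n(z):=\rho^n\,\frac{\Phi_n(n+z)}{G(z)}=\sum_{k=0}^n\rho^ne_{n-k}\,G(k)\,t^{kz}
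$$
tends to $P$ locally uniformly, together with all derivatives. By Proposition \ref{P:oscillation}, $P_n$ has at least $V_n-2$ distinct zeros in $(-\infty,-1)$.

Fix $b\in(-1,0)$ with $P(b)\neq0$, and let $L=1-\varepsilon\,d/dz$. As $\varepsilon\to0^+$, the function $\varepsilon^{-\mu}(L^\mu P)(\varepsilon v)$ tends to a nonzero multiple of $(1-d/dv)^\mu v^\mu$. This is a multiple of a Laguerre polynomial, with $\mu$ simple real roots. So we can fix $\varepsilon>0$ such that $L^\mu P$ changes sign at least $\mu$ times in $(b,\infty)$, and such that $P,LP,\ldots,L^\mu P$ have the same sign at $b$. For large $n$, both properties hold for $P_n$ too.

Suppose that $Q$ and $LQ$ have the same sign at $b$. Then $e^{-z/\varepsilon}Q$ decreases in absolute value at $b$, and its critical points are the zeros of $LQ$. By Rolle's theorem, $LQ$ has at least as many distinct zeros in $(-\infty,b)$ as $Q$. Therefore $L^\mu P_n$ has at least $V_n-2+\mu>V_n$ real zeros. But $L$ multiplies the coefficient of $t^{kz}$ by $1-\varepsilon k\log t>0$. This contradicts Descartes' rule.
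\end{proof}

\begin{theorem}\label{T:leading}
For $t_*<t<1$, the leading zeros of $S$ are a simple pair $\rho(t)e^{\pm i\theta(t)}$ with $0<\theta<\pi$ and $\theta'<0$. Moreover $\theta\to\pi$ as $t\to t_*$, both $t$ and $\rho$ are analytic functions of $\theta$ up to and including $\theta=\pi$, and
\begin{equation}\label{E:edge}
t=t_*\left(1+(\pi-\theta)^2+O\bigl((\pi-\theta)^4\bigr)\right).
\end{equation}
\end{theorem}

\begin{proof}
Put $x=-\xi(t_*)e^v$ and $t=t_*e^\delta$. By Theorem \ref{T:known} and \eqref{E:heat}, near the double zero $S$ is a nonzero multiple of
$$
v^2+\delta+O(|v|^3+|v\delta|+\delta^2).
$$
By the Weierstrass preparation theorem, the sum and the squared difference of the two small solutions $v$ are analytic in $\delta$, and the latter is $-4\delta+O(\delta^2)$. So for small $\delta>0$ the two solutions are conjugate. Their real part is analytic in $\delta$, and so is $(\im v)^2=\delta+O(\delta^2)$. This proves all the statements near $t_*$.

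Let $(t_*,t')$ be the maximal interval in which the leading zeros are not real. There they are simple, by Proposition \ref{P:moduli}, and hence analytic in $t$. By \eqref{E:heat},
$$
\theta'(t)=-\frac1{2t}\,\im\frac{\nabla^2S}{\nabla S}(\rho e^{i\theta}).
$$
This never vanishes, by Lemma \ref{L:triple}, so it is negative.

If $t'<1$, then $S$ has at $t'$ a leading zero of argument $\lim\theta(t)<\pi$. This argument is not $0$, as $S$ has no positive zeros. By Proposition \ref{P:moduli} the leading zeros remain nonreal slightly beyond $t'$, a contradiction.
\end{proof}

From now on $x_0=x_0(t)$ is $-\xi(t)$ for $t\leq t_*$, with $x_0(0)=-1$, and it is $\rho e^{i\theta}$ for $t>t_*$. In order to deal with types $B$ and $D$, we must check that their numerators do not cancel this pole.

\begin{lemma}\label{L:numerators}
Let $f$ be $f_B$ or $f_D$. Then $f(x_0)>0$ for $0\leq t\leq t_*$, and $\im f(x_0)>0$ for $t_*<t<1$.
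\end{lemma}

\begin{proof}
For $t\leq t_*$ we have $t<0.31$ and $\xi<2.33$. The series $f_B(-\xi)$ alternates and has decreasing terms, so it is positive. Similarly
$$
f_D(-\xi)\geq2-\xi+t^2\xi^2(1-t^4\xi),
$$
which is positive if $\xi<2$. If $\xi\geq2$, then $0\leq S(-2)\leq-1+4t-8t^3+16t^6$, and this forces $t>0.27$. Hence $f_D(-\xi)\geq2-\xi+0.07\,\xi^2>0$.

Now let $t>t_*$. We first notice that
\begin{equation}\label{E:sine}
\sum_{k\geq1}q^{k^2}r^k\sin k\varphi>0\qquad(0<q<1,\ \ 0<r\leq1,\ \ 0<\varphi<\pi).
\end{equation}
Indeed, by the triple product, $\sum_{k\in\mathbb Z}q^{k^2}e^{ik\varphi}$ has negative derivative on $(0,\pi)$. So the harmonic function $\sum_{k\geq1}kq^{k^2}r^k\sin k\varphi$ is positive on the upper half circle, and hence in the upper half disc. Integrating it against $dr/r$ gives \eqref{E:sine}.

For $r>0$ put $\alpha(r)=\arg(1+re^{i\theta})\in(0,\theta)$. This function is increasing, and $\alpha(r)+\alpha(1/r)=\theta$. By the triple product, the bilateral sums $\sum_{k\in\mathbb Z}t^{k(k-1)}x_0^k$ and $\sum_{k\in\mathbb Z}t^{k^2}x_0^k$ are nonzero, with arguments
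$$
\beta_0=\sum_{k\geq0}\alpha(\rho t^{2k})-\sum_{k\geq1}\alpha(t^{2k}/\rho),\qquad
\beta_1=\sum_{k\geq0}\bigl(\alpha(\rho t^{2k+1})-\alpha(t^{2k+1}/\rho)\bigr),
$$
and $\Theta(x_0)$ has argument $\beta_0+\beta_1$. Since $\rho>1$, we have $\beta_1>0$. Also
$$
\beta_0-\beta_1=\sum_{j\geq0}(-1)^j\alpha(\rho t^j)+\sum_{j\geq1}(-1)^{j-1}\alpha(t^j/\rho).
$$
Both sums are alternating, so $0<\beta_0-\beta_1<\alpha(\rho)+\alpha(1/\rho)=\theta$.

By \eqref{E:sine}, $S(t^2/x_0)$ has an argument $-\eta$ with $0<\eta<\pi$. By \eqref{E:split}, $\beta_0+\beta_1+\theta+\eta$ is a multiple of $2\pi$, which depends continuously on $t$. As $t\to t_*$ we have $\theta\to\pi$ and $\eta\to0$. We also have $\beta_0+\beta_1\to\pi$, because $1<\xi(t_*)<1/t_*$. So the multiple is $2\pi$, and $\beta_0+\beta_1<2\pi-\theta$. Altogether,
$$
0<\beta_1<\beta_0<\pi .
$$
Thus both bilateral sums have positive imaginary part. By \eqref{E:sine}, in each of them the terms with $k<0$ add up to a number with negative imaginary part. Removing those terms gives $f_D(x_0)-1$ and $f_B(x_0)$.
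\end{proof}

As $t\to1$, the role of $S$ is played by the entire function $w(z)=\int_0^\infty g(u)e^{-uz}du$, a form of the complementary error function. We will use the following classical properties.

\begin{lemma}\label{L:w}
The zeros of $w$ are simple and nonreal. There is a pair of them, $z_0$ and $\bar z_0$, with $\re z_0<0$, such that for some $\kappa>-\re z_0$ all other zeros satisfy $\re z<-\kappa$.
\end{lemma}

\begin{proof}
We have $w>0$ on $\mathbb R$ and $w'=zw-1$, which gives the first claim. There are zeros, since $w$ has finite order and $w(z)\sim1/z$ at $+\infty$. The function $1-zw=\int_0^\infty ug(u)e^{-uz}du$ has modulus smaller than $1$ for $\re z\geq0$, $z\neq0$, and it is $O(|z|^{-2})$ in vertical strips. So the zeros have negative real part, and each strip contains finitely many.

Finally, $w(-z)=0$ if and only if $e^{-z^2/2}w(z)=\sqrt{2\pi}$. The derivative of $\log|e^{-z^2/2}w(z)|$ with respect to $\im z$ is $\im(1/w(z))$. This is positive in the first quadrant, because the sine transform of a positive decreasing function is positive. Hence two distinct zeros with the same real part are conjugate.
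\end{proof}

\section{Asymptotic properties}\label{S:asymptotic}

Let $\mathcal F$ be the set consisting of $f_A$ and the series $(1-\omega)f_B+\omega f_D$, for $0\leq\omega\leq1$. Given $f\in\mathcal F$, let $e_n=e_n(t)$ be the coefficient of $x^n$ in $f/S$. By Lemma \ref{L:numerators}, $f(x_0)\neq0$ for all $t<1$, and $f(x_0)>0$ for $t\leq t_*$.

\begin{proposition}\label{P:crossing}
There is $n_1$ such that, for all $n\geq n_1$, all $f\in\mathcal F$ and all $t\in(0,1)$,
$$
e_n(t)=0\quad\Longrightarrow\quad e_n'(t)\,e_{n-1}(t)>0 .
$$
\end{proposition}

\begin{proof}
All the estimates below are uniform in $f\in\mathcal F$.

\medskip\noindent\underline{The interval $t\leq t_*$.}
The function $S$ has order zero and only negative zeros, so $1/S(-x)$ is a product of geometric series with positive ratios. Its coefficients $\alpha_n$ are then positive and log-concave. Hence $\alpha_{n-1}/\alpha_n$ increases to $\xi(t)$, and the convergence is uniform on $[0,t_*]$ by Dini's theorem. It follows that $(-1)^ne_n/\alpha_n$ tends uniformly to $f(x_0)>0$. So for large $n$ there are no roots in this interval.

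\medskip\noindent\underline{The interval $t_*<t\leq t_0$, for a fixed $t_0<1$.}
We take $\theta\in[\theta(t_0),\pi]$ as the parameter, and write $S=(1-x/x_0)(1-x/\bar x_0)S_1$. Locally in $\theta$ there is a radius $r>\rho$ such that $S_1$ has no zeros in $|x|\leq r$. We apply Cauchy's formula on that circle, using $\nabla S(x_0)=2ie^{i\theta}\sin\theta\,S_1(x_0)$, and we get
\begin{equation}\label{E:phase}
\rho^n\left|\frac{S_1(x_0)}{f(x_0)}\right|\sin\theta\;e_n=\sin\Omega+\varepsilon_n\sin\theta,\qquad \Omega=(n+1)\theta+\psi(\theta).
\end{equation}
Here $\psi=\arg(S_1(x_0)/f(x_0))$ is analytic, with $\psi(\pi)=0$. By compactness there is $\sigma<1$ such that $\varepsilon_n$ and $d\varepsilon_n/d\theta$ are $O(\sigma^n)$.

If $e_n=0$ and $\theta<\pi$, then $\sin\Omega=O(\sigma^n\sin\theta)$, so $|\cos\Omega|$ is close to $1$. The derivative of the right side of \eqref{E:phase} with respect to $\theta$ is $(n+1+\psi')\cos\Omega+O(\sigma^n)$. The right side of \eqref{E:phase} for the index $n-1$ is $-\sin\theta\,(\cos\Omega+O(\sigma^n))$. For large $n$ these two numbers have opposite signs. Since $\theta'(t)<0$, the claim holds in this interval.

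\medskip\noindent\underline{Estimates near $t=1$.}
If the proposition is false, it now follows that there is a sequence of counterexamples with $n\to\infty$ and $t\to1$. We put
$$
h=\sqrt{-\log t},\qquad \tau=nh,\qquad x=e^{-hz},
$$
and we may assume that $\tau$ has a limit in $[0,\infty]$. A dot will denote the operator $h\,\partial/\partial h$, with $x$ and $n$ fixed. As $t$ decreases with $h$, we will get a contradiction if we show that $e_n=0$ implies
\begin{equation}\label{E:goal}
\dot e_n\,(e_n-e_{n-1})>0 .
\end{equation}

Besides the series $F$ of \eqref{E:renewal}, consider $F_B=1-(1-x)f_B$ and $F_D=1-(1-x)(f_D-1)$. In each of the three, the coefficient of $x^k$ for $k\geq1$ has the form $h\,\phi(h,kh)$. Here $\phi(h,u)$ is smooth on $[0,1]\times\mathbb R$, it vanishes at $(0,0)$, and it is $O(e^{-u^2/4})$, as is each of its derivatives. We have $\phi(0,u)=-g'(u)$ for $F$, and $\phi(0,u)=-(g^2)'(u)$ for the other two. The dotted series have the same form, with $(u\,\phi(0,u))'$ in the place of $\phi(0,u)$.

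These series are Riemann sums. So, locally uniformly in $z$,
$$
F\to F_0=1-zw,\qquad \dot F\to-zF_0',\qquad F_B,\,F_D\to1-z\widetilde w,
$$
where $\widetilde w(z)=\int_0^\infty g(u)^2e^{-uz}du=w(z/\sqrt2)/\sqrt2$. The series $\dot F_B$ and $\dot F_D$ also converge.

After multiplying any of the six series by $(1-x)^2$, its coefficients are $O(h^2)$ for $k\leq2$ and $O(h^3e^{-(kh)^2/5})$ for $k\geq3$. When $\re z$ is bounded and $|\im z|\leq\pi/h$, the number $|1-x|$ is comparable to $h|z|$. Hence all six series are $O((1+|z|)^{-2})$ in such a region.

We now write
$$
\frac{f_A}S=(1-x)(1+F)+\frac{(1-x)F^2}{1-F},\qquad
\frac{f_B}S=(1+F-F_B)+\frac{F(F-F_B)}{1-F}.
$$
The series $f_D/S$ is the sum of these two expressions, with $F_D$ in the place of $F_B$. Let $\nu=2$ if $f=f_A$, and $\nu=1$ otherwise. In all cases $f/S=E_0+E_1$, where $E_1$ collects the fractions. For $n\geq3$, the coefficient of $x^n$ in $E_0$ is $h^\nu\phi_0(h,\tau)$, where $\phi_0$ is smooth and has Gaussian decay, as do its derivatives. On a vertical segment $|\im z|\leq\pi/h$ where $|1-F|$ is bounded below, we have
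\begin{equation}\label{E:bounds}
E_1,\ \dot E_1=O\bigl(h^{\nu-1}(1+|z|)^{-3}\bigr),\qquad (1-x)E_1=O\bigl(h^{\nu}(1+|z|)^{-2}\bigr).
\end{equation}
This applies to $\re z=1$, where $|F|\leq F(e^{-h})\to F_0(1)<1$. The coefficient of $x^n$ in $E_1$ is
\begin{equation}\label{E:cauchy}
\frac h{2\pi i}\int_{1-i\pi/h}^{1+i\pi/h}e^{\tau z}E_1\,dz .
\end{equation}

\medskip\noindent\underline{The case where $\tau$ is bounded.}
We apply dominated convergence in \eqref{E:cauchy}, and in the same formula for $(1-x)E_1$ and for $\dot E_1$. As $h\to0$, uniformly for $n\geq4$ and bounded $\tau$, we get
$$
h^{-\nu}e_n=a(\tau)+o(1),\qquad h^{-\nu-1}(e_n-e_{n-1})=a'(\tau)+o(1),
$$
and $h^{-\nu}\dot e_n=b(\tau)+o(1)$ for a continuous function $b$. The Laplace transform of $a$ is $1/w-z$ if $\nu=2$, and $\widetilde w/w-1$ if $\nu=1$. Multiplying it by $w$ shows that $a$ is the function of Lemma \ref{L:continuous}, in the first and in the second case respectively.

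To identify $b$, regard $h^{-\nu}e_n$ as a function of $\tau$ by setting $h=\tau/n$. As $n\to\infty$ these functions tend to $a$, and their derivatives tend to $(b-\nu a)/\tau$, uniformly on compact subsets of $(0,\infty)$. So $b=\nu a+\tau a'$.

Along our sequence $e_n=0$, so the limit of $\tau$ is a zero of $a$. If the limit is positive, then $a'\neq0$ there by Lemma \ref{L:continuous}, and \eqref{E:goal} follows. If the limit is $0$, then $\nu=1$ and $a'(0)=-1$. In that case $e_m<e_{m-1}$ for $4\leq m\leq n$, and $e_3<0$ by \eqref{E:atone}. This contradicts $e_n=0$.

\medskip\noindent\underline{The case $\tau\to\infty$.}
Take $z_0$ and $\kappa$ as in Lemma \ref{L:w}. We use Hurwitz's theorem and the decay of $F$. For small $h$, the only zeros of $1-F$ with $-\kappa\leq\re z\leq1$ and $|\im z|\leq\pi/h$ are $z=0$ and a simple pair $z_h,\bar z_h$, with $z_h\to z_0$. Moreover, $|1-F|$ is bounded below on $\re z=-\kappa$. The point $z=0$ is not a pole of $f/S$.

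Put $x_h=e^{-hz_h}$. We move the contour in \eqref{E:cauchy} to $\re z=-\kappa$, the horizontal sides cancelling by periodicity. This gives
$$
e_n=h^\nu\bigl(\re Z+O(e^{-\kappa\tau})\bigr),\qquad Z=C_he^{\tau z_h},\qquad h^\nu C_h=-\frac{2f(x_h)}{\nabla S(x_h)} .
$$
Since $w'(z_0)=-1$, the constant $C_h$ tends to $-2$ if $\nu=2$, and to $-2\widetilde w(z_0)$ if $\nu=1$. The latter is not zero, because $\re(z_0/\sqrt2)>\re z_0$. Hence $e^{-\kappa\tau}=o(|Z|)$.

Differentiating $F(x_h)=1$ and using $\dot F\to-zF_0'$, we find that $h\frac{d}{dh}(hz_h)=h(z_0+o(1))$. The convergence of the dotted series also shows that $h\frac{d}{dh}(h^\nu C_h)=O(h^\nu)$. We can now differentiate the residue term, and estimate the remaining integral by \eqref{E:bounds}, keeping its circle $|x|=e^{\kappa h}$ fixed while we differentiate. We obtain
$$
\dot e_n=h^\nu\tau\bigl(\re(z_0Z)+o(|Z|)\bigr),\qquad e_n-e_{n-1}=h^{\nu+1}\bigl(\re(z_0Z)+o(|Z|)\bigr).
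$$
If $e_n=0$, then $\re Z=o(|Z|)$, so $|\re(z_0Z)|$ is asymptotic to $|\im z_0|\,|Z|$. As $z_0$ is not real, \eqref{E:goal} follows.
\end{proof}

Notice that $x_h$ and $\bar x_h$ are the leading zeros of $S$. So $\theta(t)=h\,|\im z_h|$ tends to $0$ as $t\to1$, as stated in the Introduction.

\begin{theorem}\label{T:main}
For all but finitely many irreducible Coxeter graphs $X$ of spherical type, $H_X$ has exactly $n$ roots in $(0,1]$, where $n$ is the rank of $X$, and all of them are simple.
\end{theorem}

\begin{proof}
In the dihedral case $H_X=1-2t+t^m$ with $m\geq3$. This function is strictly convex for $t>0$, it is positive at $0$, and it vanishes at $1$ with positive derivative. So the claim holds, and we only need to consider types $A$, $B$ and $D$ in large rank.

Let $m\geq\max(n_1,3)$. For every $f\in\mathcal F$, the roots of $e_m$ in $(0,1)$ are simple by Proposition \ref{P:crossing}, and $t=1$ is a simple root by \eqref{E:atone}. In types $A$ and $B$, the same proposition says that $V_m$ drops by exactly one at each root. So the count in the proof of Theorem \ref{T:existence} is exact: $e^A_m$ has $m-1$ roots in $(0,1]$, and $e_m^B$ has $m$.

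Finally, we pass from $e_m^B$ to $e_m^D$ through the polynomials $(1-\omega)e_m^B+\omega e_m^D$. None of them vanishes at $0$, all of them vanish at $1$, and all their roots in $(0,1]$ are simple. Hence the number of these roots does not depend on $\omega$, and $e^D_m$ has $m$ of them. The result follows from Lemma \ref{L:series}.
\end{proof}

\begin{corollary}\label{C:distribution}
Let $X_n$ be $A_n$, $B_n$ or $D_n$. For fixed $t\in(t_*,1)$, the number of roots of $H_{X_n}$ in $(0,t]$ is $n\,(1-\theta(t)/\pi)+O(1)$. For fixed $k$, the $k$-th smallest positive root is $t_*\left(1+k^2\pi^2/n^2+O(n^{-3})\right)$. In particular,
$$
\lambda_{X_n}=q_\infty\left(1-\frac{\pi^2}{n^2}+O(n^{-3})\right).
$$
\end{corollary}

\begin{proof}
For large $n$ there are no roots in $(0,t_*]$. The phase $\Omega$ in \eqref{E:phase} is increasing in $\theta$, with derivative $n+O(1)$. The right side of \eqref{E:phase} is strictly monotone on each interval where $|\sin\Omega|\leq1/2$, and it does not vanish outside those intervals. So its zeros correspond to the multiples of $\pi$ reached by $\Omega$, up to an error of one at the endpoint $\theta(t)$. This gives the first claim.

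The multiple $(n+1)\pi$ corresponds to $\theta=\pi$, which is not a root. At the $k$-th root we then have $\Omega=(n+1-k)\pi+O(\sigma^n)$. Since $\psi(\pi)=0$, this means that $\pi-\theta=k\pi/n+O(n^{-2})$, and \eqref{E:edge} gives the second claim. The shift of the index in type $A$ is absorbed by the error terms. The last claim is the case $k=1$.
\end{proof}

\begin{remark}
Proposition \ref{P:crossing} also shows that, in large rank, the roots in $(0,1)$ of two consecutive polynomials of the same family interlace. In order to remove the restriction on the rank in types $A$ and $B$, it would suffice to prove the implication in that proposition for every index. The conjecture of \cite{Sai} that $H_X/(1-t)$ is irreducible is not addressed here.
\end{remark}

\end{document}
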